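# A short proof of quantifier elimination for quasianalytic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real field with restricted quasianalytic functions, the reciprocal and roots eliminates quantifiers, is universally axiomatizable, and has its definable functions given piecewise by terms. We prove this directly from the axioms of a quasianalytic class. The only substantial outside results used are the Noetherianity of ℝ[[x]] and the compactness theorem. We also give a short proof that the roots are needed in every non-analytic quasianalytic Denjoy–Carleman class.

## 1. Introduction

As in Nowak's paper [N2], a *quasianalytic class* $\mathcal Q$ is a system of sheaves of $\mathbb R$-algebras of smooth functions on the spaces $\mathbb R^n$ such that:

- $\mathcal Q$ contains the polynomials and is closed under composition, differentiation, and local inversion of maps with invertible Jacobian;
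- if $f\in\mathcal Q$ vanishes on $x_i=a_i$, then $f/(x_i-a_i)\in\mathcal Q$;
- a germ in $\mathcal Q$ with zero Taylor series is zero.

A *restricted $\mathcal Q$-function* agrees on $[-1,1]^n$ with a $\mathcal Q$-function defined near that cube, and is zero elsewhere. The language $\mathcal L$ consists of $<,0,1,+,-,\cdot$, the restricted $\mathcal Q$-functions, $x^{-1}$, and the roots $x^{1/k}$. We set $0^{-1}=0$, and $x^{1/k}=0$ for $x<0$. Let $\mathbb R_{\mathcal Q}$ be the resulting structure on $\mathbb R$. Every real number is the value of a closed term.

**Theorem A.** *For every quantifier-free formula $\varphi(x,y)$, with $y$ a single variable, there are terms $t_1(x),\dots,t_k(x)$ such that, in $\mathbb R_{\mathcal Q}$,*
$$\exists y\,\varphi(x,y)\iff\bigvee_i\varphi(x,t_i(x)).\tag{1}$$
*Consequently:*

(a) *$\mathbb R_{\mathcal Q}$ eliminates quantifiers.*

(b) *Every definable function is given by finitely many terms, on quantifier-free definable pieces.*

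(c) *The universal theory $T_\forall$ of $\mathbb R_{\mathcal Q}$ eliminates quantifiers and axiomatizes the complete theory.*

This is the main result of [N2] (Theorems 5.4 and 5.5 and Corollary 5.7), under the same hypotheses.

### Previous work

For analytic functions the theorem is due to Denef and van den Dries [DD] and to van den Dries, Macintyre and Marker [DMM]. Their proofs use Weierstrass preparation, which fails in non-analytic quasianalytic classes [PR]. For quasianalytic classes, Bierstone and Milman [BM2] proved resolution of singularities, and Rolin, Speissegger and Wilkie [RSW] proved model completeness and o-minimality. The work on elimination is as follows.

- Rambaud [Ra] obtained the theorem by model-theoretic methods. His note condenses a thesis, which I have not seen.
- Nowak [N1, N2] uses transformation to normal crossings, decomposition into special cubes, rectilinearization of terms and fibre cutting. The core is a simultaneous induction on five statements, including a long "theorem on an active infinitesimal".
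- Rolin and Servi [RS] treat more general algebras, allowing real exponents. They first prove o-minimality, then apply the o-minimal preparation theorem of [DS2], and then run a second, "vertical" monomialization algorithm. Servi [Se] solves a single equation $f(x,y)=0$ by terms without using o-minimality.
- Belotto da Silva and Bierstone [BB] prove a monomialization theorem for quasianalytic morphisms, by relative desingularization, and apply it to the model theory of these structures.

### What is new

The proof below assumes no desingularization, o-minimality, preparation theorem or dimension theory. It does not use Tarski's theorem either. Two ideas make this possible.

1. The main obstacle is an expression $f(x,y,c/y)$. In the analytic case one splits it into its positive and negative Laurent parts [LR], but the quasianalytic axioms do not provide these parts. Lemma 1 shows that, up to formal units, finitely many terms suffice. Their coefficients are obtained by Vandermonde interpolation and therefore belong to $\mathcal Q$. This replaces both the theorem on an active infinitesimal and the appeal to [DS2].
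2. We need only a weak form of monomialization: at one infinitesimal point, by an arbitrary $\mathcal Q$-substitution. This property passes from a substructure $K$ to $K\langle y\rangle$, and the same argument eliminates the quantifier on $y$.

O-minimality, polynomial boundedness and the valuation property follow as by-products.

The other devices are classical. The two cases of Section 4 come from [DMM], and are Nowak's non-active and active cases. Working along one valuation goes back to Zariski. Noetherianity is used as in [DD], the Tschirnhaus transformation as in [BM1, RSW], and monomials are ordered much as in [DS1].

Sections 2–5 prove Theorem A. Section 6 shortens and extends the counterexample of [N2] showing that roots are needed.

## 2. Germs

Let $\mathcal Q_n$ be the ring of $\mathcal Q$-germs at $0\in\mathbb R^n$, with $\mathcal Q_0=\mathbb R$. The word *germ* always means an element of some $\mathcal Q_n$. We identify a germ with its Taylor series, so $\mathcal Q_n\subset\mathbb R[[x]]$, compatibly with substitution. The axioms give two facts.

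**(G1)** The implicit function theorem holds in $\mathcal Q$. In particular, a germ $f$ is a unit if $f(0)\ne0$, and has roots of all orders if $f(0)>0$.

**(G2)** If a monomial divides a germ $f$ in $\mathbb R[[x]]$, the quotient is a germ. Indeed, if $x_i$ divides $f$ formally, then $f|_{x_i=0}$ has zero Taylor series and hence vanishes. Divide by $x_i$ and repeat.

A germ is *normal* if it is zero or a monomial times a unit. By (G2), this can be tested in $\mathbb R[[x]]$. The factors of a nonzero normal germ are normal, since the variables are prime in $\mathbb R[[x]]$.

A *chain* is a finite family of normal germs in which, of any two members, one divides the other. Unless all its members are zero, a chain has a nonzero member dividing all the others.

For $k\in\mathbb Z$, put $m_k=U^{2k}$ if $k\ge0$, and $m_k=V^{-2k}$ if $k<0$.

**Lemma 1 (finite Laurent form).** *For every germ $f(x,U,V)$ there are $N\ge0$, germs $g_k(x,E)$, and units $\omega_k$ of $\mathbb R[[x,U,V]]$ such that*
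$$f(x,U^2,V^2)=\sum_{|k|\le N}g_k(x,UV)\,m_k\,\omega_k .\tag{2}$$

*Proof.* Write $f=\sum f_{ij}(x)U^iV^j$, and define formal series
$$\phi_k(x,E)=\sum_{i-j=k}f_{ij}(x)E^{2\min(i,j)}.$$
For real $t\neq0$ we have
$$f(x,U^2,V^2)=\sum_{l\in\mathbb Z}\phi_l(x,UV)\,m_l,\qquad f(x,tE,E/t)=\sum_{l\in\mathbb Z}t^lE^{|l|}\phi_l(x,E).\tag{3}$$

By Noetherianity, choose $N$ such that $\phi_l\in(\phi_0,\dots,\phi_N)$ for $l>N$, and $\phi_l\in(\phi_{-N},\dots,\phi_0)$ for $l<-N$. Insert these relations into the first sum in (3). Each quotient $m_l/m_k$ that occurs is a nonconstant monomial, whose degree tends to infinity with $|l|$. Collecting terms gives
$$f(x,U^2,V^2)=\sum_{|k|\le N}\phi_k(x,UV)\,m_k\,\omega_k',\qquad\omega'_k(0)=1.\tag{4}$$

It remains to replace the $\phi_k$ by germs. Fix $k$ with $|k|\le N$. By Vandermonde's determinant there are reals $\lambda_1,\dots,\lambda_{6N+1}$ with $\sum_t\lambda_tt^l=\delta_{kl}$ for all $|l|\le3N$. Put
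$$g_k=E^{-|k|}\sum_{t=1}^{6N+1}\lambda_t\,f(x,tE,E/t)
=\phi_k+\sum_{|l|>3N}\Big(\sum_t\lambda_tt^l\Big)E^{|l|-|k|}\phi_l .$$
This is a germ by (G2).

Consider the columns $g=(g_k)$ and $\phi=(\phi_k)$, indexed by $|k|\le N$. Every $\phi_l$ lies in the ideal generated by the entries of $\phi$. So $g=(I+E^{2N+1}B)\phi$ for a matrix $B$ of formal series. Inverting gives $\phi=(I+E^{2N+1}B')g$.

Substitute this into (4). The coefficient of $g_k(x,UV)$ is $m_k\omega'_k$ plus a multiple of $(UV)^{2N+1}$. Since $(UV)^{2N+1}/m_k$ is a nonconstant monomial, this coefficient is $m_k$ times a unit. ∎

## 3. Charts

Let $\mathcal R$ be an elementary extension of $\mathbb R_{\mathcal Q}$, and let $K\subset\mathcal R$ be an $\mathcal L$-substructure. Thus $K$ is an ordered field containing $\mathbb R$ and closed under roots. *Bounded* means bounded in absolute value by a real number. A bounded element of $K$ is a real number plus an infinitesimal of $K$.

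Fix a nonempty set $C$. In Section 4 it will be a cut. A *function* is a map $C\to\mathcal R$. Operations on functions are pointwise, and elements of $K$ are regarded as constant functions. A function is *small* if all its values are infinitesimal, zero included.

A germ $f\in\mathcal Q_n$ has a *value* $f(a)$ at any $n$-tuple $a$ of small functions. To define it, restrict $f(\varepsilon x)$ to the cube, for a sufficiently small real $\varepsilon>0$, and evaluate at $a/\varepsilon$. By elementarity, evaluation is independent of these choices and respects sums, products and composition. Moreover $f(a)-f(0)$ is small. If $a$ lies in $K$, so does $f(a)$.

Let $S$ be a set of positive small functions. An *$S$-chart* of a small tuple $a$ is a representation
$$a=\pi(b),\qquad b\in S^m,\quad \pi\in(\mathcal Q_m)^n,\quad\pi(0)=0.$$
Here $m\ge0$ is arbitrary, and nothing else is required of $\pi$. In this chart a germ $f$ *becomes* $f\circ\pi$, and its value $f(a)=(f\circ\pi)(b)$ is unchanged. More generally, if $a=\sigma(a')$ for a small tuple $a'$ and a tuple of germs $\sigma$, then every chart of $a'$ gives a chart of $a$.

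**Definition.** The set $S$ is *resolving* if, for all $n$, all $a\in S^n$ and all $f\in\mathcal Q_n$, the germ $f$ becomes normal in some $S$-chart of $a$.

The same conclusion then holds for every tuple that has an $S$-chart. This includes tuples with entries in $\pm S\cup\{0\}$.

Let $S_K$ be the set of positive infinitesimals of $K$. We say *$K$-chart* for $S_K$-chart. We call $K$ **good** if $S_K$ is resolving; this does not depend on $C$. The substructure $\mathbb R$ is good, since $S_{\mathbb R}$ is empty and constants are normal.

A *scale* is a multiplicative group $G\supset K^{>0}$ of positive functions, closed under roots, such that $\gamma$ or $1/\gamma$ is small for every $\gamma\in G\setminus K$. A scale is totally ordered by pointwise comparison. Write $S_G$ for its set of small elements. For example, $K^{>0}$ is a scale.

**Lemma 2.**

(a) *Let $G$ be a scale and $b\in S_G^n$. Any finite family of normal germs becomes a chain in some $S_G$-chart of $b$.*

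(b) *Let $K$ be good and let $c$ be a small tuple in $K$. Any finite family of germs becomes a chain in some $K$-chart of $c$.*

*Proof.* (a) We use only substitutions with normal components. These preserve normality and divisibility, so it suffices to make two monomials $x^\alpha,x^\beta$ comparable. We use induction on the number of indices at which $\alpha$ and $\beta$ differ.

If neither monomial divides the other, choose $i,j$ with
$$p=\alpha_i-\beta_i>0,\qquad q=\beta_j-\alpha_j>0.$$
By symmetry assume $b_i^p\le b_j^q$. Substitute
$$x_j=(x_j')^p,\qquad x_i=x_i'(x_j')^q .$$
The new variables have values $b_j'=b_j^{1/p}\in S_G$ and $b_i'=b_i/b_j^{q/p}\le1$. The two monomials now have the same exponent in $x_j'$, and their other exponents are unchanged.

If $b_i'$ is small, this is an $S_G$-chart. Otherwise $b_i'\in K$, and it equals $\lambda$ or $\lambda\pm b_i''$ with $\lambda>0$ real and $b_i''\in S_K$. We then substitute the unit $\lambda$ or $\lambda\pm x_i''$ for $x_i'$. In both cases the number of differing exponents drops.

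(b) Make the product of the germs normal. If it is then nonzero, every factor is normal. Otherwise some factor has become zero. That factor stays zero in all further charts, and we treat the others by induction on their number. Once all the germs are normal, apply (a) with $G=K^{>0}$. ∎

## 4. Adjoining one element

Assume that $K$ is good, and let $y\in\mathcal R\setminus K$. Let $C$ be the set of elements of $\mathcal R\setminus K$ that make the same cut in $K$ as $y$. Let $Y$ be the identity function on $C$.

Consider a function $c+c'Y$ or $c|Y-\theta|^q$, with $c,c',\theta\in K$ and $q\in\mathbb Q$. Comparing it with a real number amounts to comparing $Y$ with elements of $K$. So it has constant sign, and it is small as soon as its value at $y$ is infinitesimal.

Let $\operatorname{val}$ be the valuation on $\mathcal R$ whose ring consists of the bounded elements. Its residue field is $\mathbb R$, and $\Gamma_K=\operatorname{val}(K^\times)$ is divisible. We define a scale $G$ and a set $S\supset S_G$ in each of two cases.

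**Case I: $\operatorname{val}(y-\theta)\in\Gamma_K$ for all $\theta\in K$.** Let $G=K^{>0}$, and let $S$ be the set of positive small functions in $K+KY$. For $z\in(K+KY)\setminus K$, there is $\rho\in K^\times$ with $z(y)/\rho$ infinitely close to $1$. Thus
$$z=\rho(1+z'),\qquad \rho\in K^\times,\quad z'\in\pm S\setminus K.\tag{5}$$

**Case II: $\operatorname{val}(y-\theta)\notin\Gamma_K$ for some $\theta\in K$.** Let
$$G=\{c|Y-\theta|^q:c\in K^{>0},\ q\in\mathbb Q\},\qquad S=S_G .$$
This $G$ is a scale, since $\operatorname{val}(c|y-\theta|^q)\ne0$ when $q\ne0$.

**Proposition 3.** *In both cases, $S$ is resolving.*

Let $a\in S^n$. Since $K$ is good, we may assume that some entry of $a$ is not in $K$.

*Proof in Case I.* Let $z$ be an entry of $a$ whose coefficient of $Y$ has the largest absolute value. Every entry has the form $p+qz$ with $p,q\in K$ bounded. Hence $a$ is the value of a real polynomial map at $(c,z)$, for some small tuple $c$ in $K$. It therefore suffices to make any germ $f(x,Z)$ normal in an $S$-chart of $(c,z)$, whenever $c$ is a small tuple in $K$ and $z\in\pm S\setminus K$.

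Write $f=\sum f_k(x)Z^k$. The $f_k$ are germs, and finitely many of them generate the ideal $(f_k)_{k\geq0}$ of $\mathbb R[[x]]$. By Lemma 2(b), pass to a $K$-chart of $c$ in which these generators form a chain, and keep the notation $x,c$. If they all become zero, so does $f$. Otherwise a nonzero one among them formally divides every $f_k$, and (G2) gives germs $h,g$ with
$$f=h(x)\,g(x,Z),\qquad d:=\operatorname{ord}g(0,Z)<\infty.\tag{6}$$

We treat all germs of the form (6), at all such tuples $(c,z)$, by induction on $d$. If $d=0$, then $g$ is a unit. Make $h$ normal in a $K$-chart of $c$, and take $|z|$ as the last coordinate.

Let $d>0$. By (G1) there is a germ $\tau(x)$ with $\tau(0)=0$ and $\partial_Z^{d-1}g(x,\tau(x))=0$. Replace $z$ by $z-\tau(c)$, and $g$ by $g(x,Z+\tau(x))$. Then
$$g=\sum_{k\le d-2}g_k(x)Z^k+Z^d\omega(x,Z),\qquad\omega(0)\ne0 .$$

Write $z=\rho(1+z')$ as in (5). The element $\rho$ is small, so we may substitute $Z=T(1+Z')$, where $T$ and $Z'$ have values $\rho$ and $z'$. Take a $K$-chart of $(c,\rho)$, with variables $w$, in which
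$$g_k(x)T^k\quad(k\le d-2)\qquad\text{and}\qquad T^d$$
form a chain. They do not all become zero, because $\rho\ne0$. Let $w^\beta$ be the monomial of a member that divides all the others. Then $g$ becomes $w^\beta g'(w,Z')$, where
$$g'(0,Z')=P(1+Z')$$
and $P$ is a nonzero real polynomial of degree at most $d$ with no term of degree $d-1$.

Such a $P(X)$ is not a multiple of $(X-1)^d$. Hence $\operatorname{ord}g'(0,Z')<d$. Absorb $w^\beta$ into $h$ and apply the induction hypothesis. ∎

*Proof in Case II.* Choose a nonzero rational power $W$ of $|Y-\theta|$ such that every entry of $a$ outside $K$ has one of the forms
$$(W/r_i)^{2n_i},\qquad(s_i/W)^{2n_i}\qquad(r_i,s_i\in K^{>0},\ n_i\in\mathbb Z_{>0}),$$
and such that the first form occurs. Let $r=\min r_i$ and $s=\max s_i$, with $s=0$ if the second form does not occur. Put
$$u=W/r\in S\setminus K,\qquad v=s/W\in S\cup\{0\},\qquad e=uv\in K .$$
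Each entry of $a$ outside $K$ is a power of $u^2$ or of $v^2$, times a bounded element of $K$. So $a$ is the value of a real polynomial map at $(c,u^2,v^2)$, for some small tuple $c$ in $K$. It therefore suffices to make any germ of the form $f(x,U^2,V^2)$ normal in an $S$-chart of $(c,u,v)$. Write this germ as in (2).

Take a $K$-chart of $(c,e)$ in which $E$ and all the $g_k(x,E)$ are normal. Add a coordinate $U$ with value $u$. By Lemma 2(a), pass to an $S$-chart in which $E$, $U$ and the $g_k$ form a chain.

The germ $E$ cannot divide $U$ in this chart. Otherwise, taking values, $u$ would be a bounded multiple of $uv$, although $v$ is small. Hence $V:=E/U$ is a normal germ. Its value is $v$, so $V(0)=0$. We have thus obtained an $S$-chart of $(c,u,v)$ in which all the germs
$$F_k=g_k(x,UV)\,m_k\qquad(|k|\le N)$$
are normal. By Lemma 2(a) again, we may assume that they form a chain.

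If every $F_k$ is zero, then (2) is zero. Otherwise some $F_j\ne0$ divides all the others. Its value is nowhere zero, since the coordinates of a chart have positive values. The value of $F_k$ lies in $Ku^{2k}$, because $v=e/u$. So for $k\ne j$, the value of the germ $F_k/F_j$ is a bounded element of $Ku^{2(k-j)}$. Such an element is small, since $\operatorname{val}(u(y))\notin\Gamma_K$. Hence $F_k/F_j$ vanishes at the origin.

By (2), $f(x,U^2,V^2)$ has become $F_j$ times a formal unit, and is therefore normal. ∎

We now pass from germs to terms. The next lemma holds for any nonempty set $C$, and will be used again in Section 6.

**Lemma 4.** *Let $S$ be a set of small functions and $G$ a multiplicative group of positive functions. Put*
$$A=\{f(a):n\ge0,\ a\in S^n,\ f\in\mathcal Q_n\},\qquad D=GA^\times\cup\{0\}.$$
*Suppose that $A\subset D$, and that $\gamma\in A$ or $1/\gamma\in A$ for every $\gamma\in G$. Then:*

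(a) *Every element of $D$ has constant sign, and lies in $A$ if one of its values is bounded.*

(b) *$D$ is a field closed under the restricted $\mathcal Q$-functions. If $G$ is closed under roots, so is $D$.*

*Proof.* The set $A$ is a ring of bounded functions. An element $f(a)$ is a unit of $A$ if $f(0)\ne0$, and is small otherwise. Units have constant sign, and positive units have roots in $A^\times$ by (G1). This proves the claims about signs and roots.

Let $\gamma\alpha\in GA^\times$. If $\gamma\notin A$, then $1/\gamma$ is a non-unit of $A$, hence small. In that case no value of $\gamma\alpha$ is bounded. This proves (a).

Clearly $D$ is closed under products, inverses and negation. For a sum $\gamma\alpha+\gamma'\alpha'$, assume by symmetry that $\gamma'/\gamma\in A$. Then the sum lies in $\gamma A\subset D$.

Finally, let $F$ be a restricted function and $h\in D^n$. The functions $h_i\pm1$ have constant sign, so $h(C)$ lies entirely inside or entirely outside the cube. If it lies outside, then $F(h)=0$. If it lies inside, then (a) gives $h=g(a)$ for a tuple of germs $g$ and a tuple $a$ from $S$, and $g(0)$ lies in the cube. Let $\tilde F$ be a $\mathcal Q$-function near the cube that restricts to $F$. Then $F(h)=(\tilde F\circ g)(a)\in A$. ∎

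**Proposition 5.** *Every substructure $K$ of $\mathcal R$ is good. For $y\in\mathcal R\setminus K$, every term $t(Y)$ with parameters in $K$ has constant sign on the cut $C$ of $y$.*

*Proof.* First suppose that $K$ is good, and take $G$ and $S$ as in Case I or II. We check the hypotheses of Lemma 4.

The ring $A$ contains $S_G$ and all bounded elements of $K$. So it contains $\gamma$ or $1/\gamma$ for each $\gamma\in G$. Next, $S\subset GA^\times$, by (5) in Case I and trivially in Case II. By Proposition 3, a nonzero element of $A$ is a product of elements of $S$ and a unit. Hence $A\subset D$.

Thus $D$ is closed under all operations of $\mathcal L$, and it contains $K$. It contains $Y$, by (5) in Case I and because $Y=\theta\pm|Y-\theta|$ in Case II. So every $t(Y)$ lies in $D$ and has constant sign.

Let $K\langle y\rangle$ be the substructure generated by $K$ and $y$. We show that it is good. A tuple $a$ of its infinitesimals is the value at $y$ of a tuple of terms over $K$. By Lemma 4(a), these terms, as functions on $C$, form a small tuple with entries in $A$. That tuple therefore has an $S$-chart. By Proposition 3, it has an $S$-chart $\pi(b)$ in which any given germ becomes normal. Evaluating at $y$ gives $a=\pi(b(y))$, and the entries of $b(y)$ are positive infinitesimals of $K\langle y\rangle$. So $K\langle y\rangle$ is good.

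Since $\mathbb R$ is good, induction shows that every finitely generated substructure is good. Any finite tuple in a substructure generates a finitely generated one inside it, so every substructure is good. ∎

## 5. Proof of Theorem A

We first show that *a quantifier-free formula $\psi(y)$ with parameters in $K$ that has a solution in $\mathcal R$ has a solution in $K$.*

Suppose that $y\in\mathcal R$ is a solution and that no element of $K$ is. Any finitely many of the inequalities defining the cut of $y$ have a common solution in the ordered field $K$, and that solution satisfies $\neg\psi$. By compactness, in some elementary extension of $\mathcal R$ the cut contains a solution of $\neg\psi$ as well as $y$. But Proposition 5, applied in that extension, says that $\psi$ has constant truth value on the cut. This is a contradiction.

Now suppose that no finite list of terms satisfies (1). By compactness, some elementary extension $\mathcal R$ contains a tuple $a$ such that $\exists y\,\varphi(a,y)$ holds, while $\varphi(a,t(a))$ fails for every term $t$. This contradicts the statement just proved, with $K$ the substructure generated by $a$. So (1) holds.

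Part (a) follows by eliminating quantifiers one at a time.

For (b), apply (1) to a quantifier-free formula $\varphi$ defining the graph of the function. The function equals $t_i(x)$ on the set defined by $\varphi(x,t_i(x))$, and these sets cover its domain.

For (c), one implication in (1) is logically valid. The other is the universal sentence
$$\forall x\,\forall y\,\Big(\varphi(x,y)\to\bigvee_i\varphi(x,t_i(x))\Big),$$
which belongs to $T_\forall$. So $T_\forall$ eliminates quantifiers. It also contains every true quantifier-free sentence, and is therefore complete. ∎

**Corollary 6.** *For a substructure $K\subset\mathcal R$ and $y\in\mathcal R\setminus K$,*
$$\Gamma_{K\langle y\rangle}=\Gamma_K\ \text{ in Case I},\qquad \Gamma_{K\langle y\rangle}=\Gamma_K\oplus\mathbb Q\operatorname{val}(y-\theta)\ \text{ in Case II}.$$
*Moreover, $\mathbb R_{\mathcal Q}$ is o-minimal and polynomially bounded.*

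The first assertion is the valuation property [N2, Corollary 5.8].

*Proof.* Every nonzero $t(Y)$ lies in $GA^\times$, and the values of units have valuation zero. This gives the value groups.

Suppose that a definable subset of $\mathbb R$ has infinitely many boundary points. They accumulate from one side at some point of $[-\infty,\infty]$. By compactness, in some $\mathcal R$ the corresponding cut over $\mathbb R$ meets both the set and its complement. This contradicts Theorem A(a) and Proposition 5.

Finally, let $F:\mathbb R\to\mathbb R$ be definable and let $y>\mathbb R$. Then $F(y)\in\mathbb R\langle y\rangle$ by Theorem A(b), and this field has value group $\mathbb Q\operatorname{val}(y)$. So $|F(y)|\le y^N$ for some $N$. By o-minimality, this inequality holds for all large real arguments. ∎

## 6. The roots are needed

Let $M=(M_n)$ be an increasing log-convex sequence with $M_0=1$. The Denjoy–Carleman class $\mathcal Q_M$ is defined by local bounds
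$$|\partial^\alpha f|\le B^{|\alpha|+1}\,|\alpha|!\,M_{|\alpha|}.$$
Assume that $\mathcal Q=\mathcal Q_M$ satisfies the axioms of Section 1 and is not the analytic class, so that $\sup M_n^{1/n}=\infty$. Let $\mathcal L_0$ be $\mathcal L$ without the roots.

**Theorem B.** *Some $\mathcal L_0$-definable plane curve is not defined, in any neighbourhood of the origin, by a quantifier-free $\mathcal L_0$-formula.*

Nowak [N2, §§6–8] proves this for a particular sequence, of growth $(\log\log n)^n$. He uses estimates for power substitutions and a non-extension theorem based on Grothendieck's open mapping theorem. The proof below needs neither and applies to every $M$ as above. It uses Bang's function [Ba], which also appears in [N2, §6].

*Proof.* Put $M'_k=k!M_k$ and $\mu_k=M'_{k+1}/M'_k$. Log-convexity gives $M'_k\mu_k^{\,j-k}\le M'_j$ for all $j,k$. Hence the even function
$$F(t)=\sum_{k\ge0}M'_k(2\mu_k)^{-k}\big(\cos(2\mu_kt)-1\big)$$
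satisfies $|F^{(j)}|\le2^{j+1}M'_j$ and $|F^{(2j)}(0)|\ge M'_{2j}$ for $j\ge1$. So $F$ belongs to $\mathcal Q$, and its Taylor series is $\sum_{k\ge1}\lambda_kt^{2k}$ with $|\lambda_k|\ge M_{2k}\ge M_k^2$.

The coefficients of a germ in $\mathcal Q_1$ are bounded by $B^{k+1}M_k$ for some $B$. Since $\sup M_k^{1/k}=\infty$, the series $\sum\lambda_kX^k$ is not in $\mathcal Q_1$. Neither, therefore, is any of the series
$$\psi_n=\sum_{k>n}\lambda_kX^{k-n}\qquad(n\ge0).$$

Let $C\subset\mathcal R^2$ consist of the points $(x,y)$ for which $x$ is a positive infinitesimal and all the quantities
$$z_n=\Big(y-\sum_{k\le n}\lambda_kx^k\Big)\Big/x^n\qquad(n\ge0)$$
are infinitesimal. Choose $\mathcal R$ containing positive infinitesimals $t,\eta$ with $\eta<t^n$ for all $n$. By Taylor's formula, $C$ contains both $(t^2,F(t))$ and $(t^2,F(t)+\eta)$. Only the first lies on the curve $\{(s^2,F(s)):0\le s\le1\}$. So it suffices to show that every $\mathcal L_0$-term has constant sign on $C$.

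We apply Lemma 4 with $S=\{x,z_0,z_1,\dots\}$ and $G=x^{\mathbb Z}$. Since $y=z_0$, we need only check that $A\subset D$. We have
$$z_n=x(\lambda_{n+1}+z_{n+1}),\qquad\psi_n=X(\lambda_{n+1}+\psi_{n+1}).$$
So every nonzero element of $A$ is $g(x,z_n)$ for some $n$ and some nonzero germ $g(X,Z)$. Write formally $g=(Z-\psi_n)^dH$, where $H(X,\psi_n)$ has finite order $k$.

The substitution expressing $z_n$ through $x$ and $z_{n+k}$ turns $Z-\psi_n$ into $X^k(Z-\psi_{n+k})$. It therefore turns $H$ into $X^k$ times a formal unit. By (G2),
$$g(x,z_n)=x^{k(d+1)}g'(x,z_{n+k}),$$
where the germ $g'$ is $(Z-\psi_{n+k})^d$ times a formal unit.

If $d>0$, then $\partial_Z^{d-1}g'$ is $Z-\psi_{n+k}$ times a formal unit. The implicit function theorem then gives $\psi_{n+k}\in\mathcal Q_1$, which is false. So $d=0$, and $g(x,z_n)\in GA^\times$. ∎

In particular, this $\mathcal Q$-subanalytic curve is not $\mathcal Q$-semianalytic at the origin.
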